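# GINDIKIN SETS FOR DECOMPOSABLE GRAPHS

Claude

*Autonomous unpublished manuscript*

For a decomposable graph $G$, Letac and Massam [*Ann. Statist.* **35** (2007) 1278–1323] constructed Wishart distributions on two dual cones $Q_G$ and $P_G$. Their Laplace transforms are products of powers of the minors indexed by the cliques and separators of $G$. They asked for which exponents these products are Laplace transforms of positive measures, and what the measures are. We call the two sets of exponents the Gindikin sets of Types I and II.

For every $G$ we show that each Gindikin set fills a convex cone, defined by a determinantal inequality, up to a boundary layer of sublinear width. For strongly chordal graphs this cone is an explicit polyhedron and the layer has bounded width. For general decomposable graphs there can be no efficient criterion unless P = NP: deciding membership in either set is as hard as the universal theory of the reals. We obtain exact answers, with explicit constructions of the measures, in two cases: for Type I on any graph when the exponents factorize along a perfect numbering, and for Type II on any tree with arbitrary exponents. For the path on five vertices, the Type I set already has an irrational threshold.

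**1. Introduction.** The purpose of this paper is to find out for which shape parameters Wishart distributions, singular or not, exist on the cones of a decomposable graphical Gaussian model. This question heads the list of open problems of Letac and Massam [20, Section 5].

Let $G$ be a connected decomposable graph on $V=\{1,\dots,r\}$; our terminology is that of [18]. It has a set $\mathcal C$ of $k$ cliques and a set $\mathcal S$ of $k'$ distinct minimal separators, with multiplicities $\nu(S)$. Let $Z_G$ be the space of symmetric matrices with zeros at the missing edges. Its dual $I_G$ is the space of incomplete symmetric matrices, in which those entries are left unspecified, and $\pi$ is the projection onto $I_G$. The cone $P_G\subset Z_G$ consists of the positive definite elements, and its dual is $Q_G=\{x\in I_G: x_C>0,\ C\in\mathcal C\}$. The map $\varphi(y)=\pi(y^{-1})$ is a bijection from $P_G$ to $Q_G$. Put

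$$H_G(\alpha,\beta;x)=\frac{\prod_{C\in\mathcal C}(\det x_C)^{\alpha(C)}}{\prod_{S\in\mathcal S}(\det x_S)^{\nu(S)\beta(S)}}.\tag{1.1}$$

The Type I and Type II Wisharts of [20] are the natural exponential families generated by measures whose Laplace transforms are, respectively,

$$y\mapsto H_G(\alpha,\beta;\varphi(y))\ \text{ on }P_G,\qquad x\mapsto H_G(\alpha,\beta;x)\ \text{ on }Q_G.\tag{1.2}$$

They are defined for $(\alpha,\beta)$ in sets $\mathcal A$ and $\mathcal B$ on which the density is itself a product of the form (1.1). The open problem is to drop this requirement. For which $(\alpha,\beta)$ are the functions (1.2) Laplace transforms of positive measures, and what are these measures?

For the complete graph the answer is Gindikin's theorem: $(\det y)^{-p}$ is a Laplace transform if and only if $p\in\{0,\frac12,\dots,\frac{r-1}2\}\cup(\frac{r-1}2,\infty)$. For homogeneous graphs the cones are homogeneous, and the answer follows from the work of Gindikin [13] and Ishi [17]; see also [14]. Otherwise there is no transitive group, and earlier work has dealt with generalized power functions attached to an ordering of the vertices. Andersson and Klein [1] defined the corresponding absolutely continuous Riesz distributions. Ben-David and Rajaratnam [5] disproved the description of $\mathcal A$ and $\mathcal B$ conjectured in [20]. Paths are studied in [15, 16]. We know of no earlier determination of a Gindikin set for a nonhomogeneous graph, even for the path $A_4$ on four vertices.

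The problem also belongs to the study of completely monotone powers of polynomials, developed by Scott and Sokal [22]. Wei [23] recently proved that all sufficiently negative powers of a hyperbolic polynomial are completely monotone. In (1.2) the exponents have both signs, and this is the source of the difficulty.

In Section 3.1 we treat an arbitrary decomposable graph. A Laplace transform $f$ satisfies $|f(x+ih)|\le f(x)$, and the exponents for which (1.2) satisfies this inequality form a convex cone. We prove that the Gindikin set comes within distance $O(R^{2/3}\log R)$ of every point of this cone of large norm $R$. In particular it has the full dimension $k+k'$, which $\mathcal A$ and $\mathcal B$ already fail to have for $A_4$.

In Section 3.2 we compute the cone for strongly chordal graphs, a class containing trees, interval graphs and homogeneous graphs. It is the same polyhedral cone for both types, and the Gindikin sets lie between it and a translate of it.

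In Section 3.3 we show that the general problem is universal. The solvability of any system of real polynomial inequalities can be encoded, in polynomial time, as the nonexistence of a Wishart distribution of either type. The proof relies on the existence theorem of Section 3.1.

Section 4 gives the exact results and constructs the singular measures. We do not determine the exact boundary of the Gindikin sets for every graph. By Section 3.3, no description of it can be checked in polynomial time unless P = NP. Section 2 collects the tools, and the longer proofs are in the Appendix.

## 2. Preliminaries.

2.1. *Laplace transforms.* Let $U$ be an open convex subset of a finite-dimensional space $E$. We call $f$ a *Laplace transform* on $U$ if $f(x)=\int e^{-\langle x,\xi\rangle}m(d\xi)$ on $U$ for some positive measure $m$ on $E^*$. The following facts are standard; see [3] and [22, Section 2].

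LEMMA 2.1.

1. *The measure is unique, even among signed measures for which the integral converges absolutely. The function $f$ is log-convex, and it extends holomorphically to $U+iE$ with $|f(x+ih)|\le f(x)$.*
2. *Laplace transforms are stable under products, convergent positive mixtures, composition with affine maps and second derivatives in a fixed direction.*
3. *A positive continuous function on $U$ is a Laplace transform if, on every relatively compact open convex subset, it is a pointwise limit of Laplace transforms.*
4. *If $U$ is a cone and $f$ is homogeneous, then $m$ is carried by the closed dual cone.*

We write $M_n^+$ for the cone of positive definite matrices of order $n$, and $\mathbb R^J$ for the vectors supported in $J$. The determinant of the empty matrix is 1. Gindikin's gamma integral [10, Chapter VII] shows that
$$\prod_{j=1}^n(\det z_{\{1,\dots,j\}}/\det z_{\{1,\dots,j-1\}})^{-s_j}$$
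is a Laplace transform on $M_n^+$ when all $s_j>(n-1)/2$. In particular,

$$(\det z/\det z_J)^{-t}(\det z)^{-c}\ \text{ is a Laplace transform for }t\ge0,\ c>\tfrac{n-1}2.\tag{2.1}$$

Let $v$ be a vertex whose set $N$ of neighbors is complete, and let $G'=G-v$. Write $y\in P_G$ as $(y',b,t)$, where $t=y_{vv}$ and $b\in\mathbb R^N$ is the rest of column $v$. Then $y'-bb^t/t\in P_{G'}$, and its inverse is the corresponding block of $y^{-1}$. The conditional variance of $v$ given $N$, for the covariance $y^{-1}$, is $1/t$.

LEMMA 2.2. *Let $f$ be homogeneous on $P_{G'}$ and let $g(y)=t^{-s}f(y'-bb^t/t)$. If $g$ is a Laplace transform, so is $f$. If $f$ is the Laplace transform of $m$ and $\operatorname{rank}X_N\le2s$ for $m$-almost all $X$, then $g$ is a Laplace transform.*

PROOF. For the first claim, set $b=0$ and $t=1$. For the second, we have

$$g(y)=\int e^{-\langle y',X\rangle}\,t^{-s}\exp(b^tX_Nb/t)\,m(dX).\tag{2.2}$$

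Write $X_N=\Xi^t\Xi$, where $\Xi$ has $\rho=\operatorname{rank}X_N$ rows. Then

$$t^{-s}\exp(b^tX_Nb/t)=t^{-(s-\rho/2)}\,\pi^{-\rho/2}\int_{\mathbb R^\rho}e^{-t\xi^t\xi-2\xi^t\Xi b}\,d\xi,\tag{2.3}$$

which is a Laplace transform in $(b,t)$. □

2.2. *Products of principal minors.* For $z\in M_n^+$ and $h$ symmetric, let $\mu_l$ be the eigenvalues of $z^{-1}h$, which are real, and put

$$a(z,h)=\sum_l\log(1+\mu_l^2)=2\log\frac{|\det(z+ih)|}{\det z}.$$

For the inner product defined by $z$, the operator $z_J^{-1}h_J$ is the compression of $z^{-1}h$ to $\mathbb R^J$. Its $l$th singular value is therefore at most that of $z^{-1}h$, and

$$0\le a(z_J,h_J)\le a(z,h).\tag{2.4}$$

Let $M$ be an injective linear map from a space $E$ of dimension $d$ to symmetric matrices, with $\Omega=\{x:M(x)>0\}$ nonempty. For real exponents $\gamma_J$ put $f_\gamma(x)=\prod_J(\det M(x)_J)^{-\gamma_J}$. The inequality $|f_\gamma(x+ih)|\le f_\gamma(x)$ reads

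$$\sum_J\gamma_J\,a(M(x)_J,M(h)_J)\ge0\qquad(x\in\Omega,\ h\in E).\tag{2.5}$$

We call (2.5) the *ridge condition*. It is necessary for $f_\gamma$ to be a Laplace transform, and it is nearly sufficient.

PROPOSITION 2.1. *Suppose that (2.5) holds. Let $t\ge1$ and $L=t+\sum_J|\gamma_J|$. If*

$$t\ge11\,d\,L^{2/3}\log(eL),\tag{2.6}$$

*then $f_\gamma\,(\det M)^{-t}$ is the Laplace transform of a continuous density which is positive on the open dual cone of $\Omega$.*

The proof normalizes the inversion integral at its saddle point, as Wei [23] does for a negative power of a single hyperbolic polynomial. Conditions like (2.5) also govern the positivity of the coefficients of large powers of a power series [9].

LEMMA 2.3. *Suppose that $\sum_J\gamma_Ja(z_J,h_J)\ge0$ for all $z\in M_n^+$ and all symmetric $h$. Let $\mathcal N$ be a subspace of $\mathbb R^n$ and let $w\in\mathbb R^n$. Then the sum of the $\gamma_J$ over those $J$ for which $w$ is not orthogonal to $\mathcal N\cap\mathbb R^J$ is nonnegative.*

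PROOF. Take $h=ww^t$ and $z=\Pi+\varepsilon I$, where $\Pi$ is the orthogonal projector onto $\mathcal N^\perp$. The kernel of $\Pi_J$ is $\mathcal N\cap\mathbb R^J$. As $\varepsilon\to0$, the number $w_J^tz_J^{-1}w_J$ is of exact order $1/\varepsilon$ for the sets $J$ in the statement, and it is bounded for the others. So $a(z_J,h_J)$ is $2\log(1/\varepsilon)+O(1)$ in the first case and $O(1)$ in the second. □

2.3. *Tools for strongly chordal graphs.* Put $\mathcal D=\mathcal C\cup\mathcal S$.

DEFINITION 2.1. The graph $G$ is *strongly chordal* if every nonempty $U\subset V$ contains a vertex $v$ such that the sets $C\cap U$, for $C\in\mathcal C$ containing $v$, form a chain under inclusion.

This is equivalent to the usual definition [11, 2]. Since every minimal separator is the intersection of two cliques, the same property then holds with $\mathcal D$ in place of $\mathcal C$.

LEMMA 2.4. *Let $G$ be strongly chordal. Let $A_1,\dots,A_m\in\mathcal D$ be pairwise incomparable, and let $T\in\mathcal D\cup\{\emptyset\}$ contain none of them. Then some vertex outside $T$ lies in exactly one $A_j$. Consequently, the span of the indicator vectors $\mathbf 1_{A_j}$ meets $\mathbb R^T$ only in $0$.*

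PROOF. We use induction on $m$, the case $m=1$ being clear. Take $v$ as in Definition 2.1 for $U=\bigcup A_j$. It lies in exactly one $A_j$, say $A_1$, and we are done if $v\notin T$. Otherwise $T\cap U$ is comparable with $A_1$, so $T\cap U\subset A_1$. Apply the induction hypothesis to $A_2,\dots,A_m$, with $A_1$ in the role of $T$. The resulting vertex lies in $U\setminus A_1$, hence outside $T$.

For the last claim, apply the first one to the sets which have a nonzero coefficient in a given linear combination. □

## 3. The Gindikin sets of Types I and II.

3.1. *Definitions and the general case.* For $\lambda\in\mathbb R^{\mathcal D}$ put $\|\lambda\|=\sum|\lambda_A|$ and

$$F_{\rm I}(\lambda;y)=\prod_{A\in\mathcal D}(\det\varphi(y)_A)^{\lambda_A},\qquad F_{\rm II}(\lambda;x)=\prod_{A\in\mathcal D}(\det x_A)^{-\lambda_A}.$$

These are the functions (1.2). For Type I, $\lambda_C=\alpha(C)$ and $\lambda_S=-\nu(S)\beta(S)$. For Type II, both signs are reversed.

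DEFINITION 3.1. The *Gindikin set* $\Lambda_{\rm I}$ is the set of $\lambda$ such that $F_{\rm I}(\lambda;\cdot)$ is a Laplace transform on $P_G$. The set $\Lambda_{\rm II}$ is defined in the same way by $F_{\rm II}$ on $Q_G$.

Both sets are stable under addition. By Jacobi's identity,

$$\det\varphi(y)_A=\det y_{V\setminus A}/\det y.\tag{3.1}$$

Thus both functions have the form studied in Section 2.2, with $d=\dim Z_G$. For Type I we take $M(y)=y$. For Type II we take for $M(x)$ the block diagonal matrix with blocks $x_C$, $C\in\mathcal C$. The ridge condition defines the closed convex cones

$$\mathcal K_{\rm I}=\Big\{\lambda:\sum_A\lambda_A\big[a(y,h)-a(y_{V\setminus A},h_{V\setminus A})\big]\ge0\ \text{ for all }y\in P_G,\ h\in Z_G\Big\},$$

$$\mathcal K_{\rm II}=\Big\{\lambda:\sum_A\lambda_A\,a(x_A,h_A)\ge0\ \text{ for all }x\in Q_G,\ h\in I_G\Big\}.$$

Let $\delta_{\rm I}$ equal 1 on the cliques and $-\nu(S)$ on each separator $S$. Let $\delta_{\rm II}$ equal 1 on the cliques and 0 on the separators. In both cases $F(\delta;\cdot)=1/\det M$. We omit the subscript in statements which hold for both types.

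THEOREM 3.1. *Let $G$ be any decomposable graph.*

1. *We have $\Lambda\subset\mathcal K$, and $\delta$ is an interior point of $\mathcal K$.*
2. *There is a constant $c$, depending only on $d$, such that $\lambda+t\delta\in\Lambda$ whenever*
$$\lambda\in\mathcal K\quad\text{and}\quad t\ge c\,(1+\|\lambda\|)^{2/3}\log(e+\|\lambda\|).$$
*The corresponding measure has a continuous density, positive on the open cone.*
3. *If $\lambda$ is interior to $\mathcal K$, all its sufficiently large multiples are in $\Lambda$. If $\lambda\notin\mathcal K$, none of its positive multiples is.*

PROOF. Part 1 follows from Lemma 2.1 and (2.4). For part 2, apply Proposition 2.1, where $L\le t+2\|\lambda\|$. Then $L\le2t$ or $L\le4\|\lambda\|$, and in both cases (2.6) holds if $c$ is large enough. For part 3, choose $\varepsilon>0$ with $\lambda-\varepsilon\delta\in\mathcal K$, and apply part 2 to $n\lambda=n(\lambda-\varepsilon\delta)+n\varepsilon\delta$. The last claim holds because $\mathcal K$ is a cone containing $\Lambda$. □

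3.2. *The strongly chordal case.* Call $\Gamma\subset\mathcal D$ an *upper set* if $A\in\Gamma$ and $A\subset B\in\mathcal D$ imply $B\in\Gamma$. Define the polyhedral cone

$$\mathcal O=\Big\{\lambda:\sum_{A\in\Gamma}\lambda_A\ge0\ \text{ for every upper set }\Gamma\Big\}.$$

Membership in $\mathcal O$ can be tested by linear programming, as it has the short list of generators given in Section A.2.

THEOREM 3.2. *For every decomposable graph and each type, there is a vector $\lambda^*$ such that $\lambda^*+\mathcal O\subset\Lambda$. If $G$ is strongly chordal, then $\mathcal K_{\rm I}=\mathcal K_{\rm II}=\mathcal O$, and therefore*

$$\lambda^*+\mathcal O\subset\Lambda\subset\mathcal O.$$

The cone $\mathcal O$ contains the positive orthant. Hence every decomposable graph carries Wishart families of both types with $k+k'$ free shape parameters and an explicit normalizing constant. If $R_\lambda$ has Laplace transform $F(\lambda;\cdot)$, these are the distributions

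$$W(\lambda,\theta;d\xi)=F(\lambda;\theta)^{-1}e^{-\langle\theta,\xi\rangle}R_\lambda(d\xi).$$

They satisfy $W(\lambda,\theta)*W(\lambda',\theta)=W(\lambda+\lambda',\theta)$, and their cumulants are obtained by differentiating $\log F(\lambda;\cdot)$. Their densities are in general no longer products of minors.

3.3. *Universality of the general case.* The class $\exists\mathbb R$ consists of the decision problems which reduce in polynomial time to the existence of a real solution of a system of polynomial inequalities with integer coefficients. It contains NP. The class of complementary problems is $\forall\mathbb R$.

A matrix $(\epsilon_{pq})$ of signs $\pm1$ has *sign rank at most three* if there are vectors $c_p,f_q\in\mathbb R^3$ with $\epsilon_{pq}\langle c_p,f_q\rangle>0$ for all $p,q$. Deciding this is $\exists\mathbb R$-complete [4, 6], as a consequence of Mnëv's universality theorem [21].

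THEOREM 3.3. *For each type there is a polynomial time algorithm which transforms a sign matrix into a decomposable graph $G$ and an integer vector $\lambda$, with polynomially bounded entries, such that:*

1. *if the sign rank is at most three, then $\lambda\notin\mathcal K$;*
2. *otherwise, $\lambda\in\Lambda$.*

*Consequently, given $G$ and integers $(\alpha,\beta)$, deciding whether either of the functions (1.2) is the Laplace transform of a positive measure is $\forall\mathbb R$-hard, and in particular coNP-hard. So is deciding whether $\lambda\in\mathcal K$.*

The graphs in the proof are split graphs, made of one clique and pairwise nonadjacent further vertices. The functions (1.2) are then rational.

REMARKS. 1. A description of $\Lambda$ by linear inequalities and discrete alternatives with short proofs of validity, as in Gindikin's theorem, would give short certificates of membership. By Theorem 3.3 this would imply NP = coNP.

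2. Chin [8] proved that recognizing real stable polynomials is coNP-hard. In Theorem 3.3 every factor is a determinant, hence hyperbolic, and the difficulty lies entirely in the exponents.

## 4. Exact Gindikin sets and singular measures.

4.1. *Type I along a perfect numbering.* Number the vertices so that every set $pa(v)=\{u<v:u\sim v\}$ is complete. For $s\in\mathbb R^V$ and $\sigma=\varphi(y)$, put

$$\Delta_s(y)=\prod_{v\in V}\big(\det\sigma_{pa(v)\cup\{v\}}/\det\sigma_{pa(v)}\big)^{s_v}.$$

When $G$ is homogeneous, every $F_{\rm I}(\lambda;\cdot)$ has this form: number the vertices from the root of the Hasse tree. For any $G$, so does every function with parameter in the linear span of one of the sets $A_P$ of [20]. Indeed such a function is
$$(\det\sigma_{S_2})^{\delta_2}(\det\sigma_{C_1})^{\alpha_1}\prod_{j\ge2}(\det\sigma_{C_j}/\det\sigma_{S_j})^{\alpha_j}$$
in the notation of that paper, and one numbers $S_2$ first and then follows the order of the cliques.

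Define an integer $\rho(K)$ for each complete set $K$, by induction on its largest vertex $v$. Put $\rho(\emptyset)=0$ and

$$\rho(K)=\min\{\rho(K\setminus\{v\})+1,\ \rho(pa(v))+\varepsilon_v\},\tag{4.1}$$

where $\varepsilon_v=1$ if $2s_v>\rho(pa(v))$, and $\varepsilon_v=0$ otherwise.

THEOREM 4.1. *Let $G$ be any decomposable graph. Then $\Delta_s$ is the Laplace transform of a positive measure $R_s$ if and only if*

$$2s_v\ge\rho(pa(v))\quad\text{for all }v\in V.$$

*In that case $\operatorname{rank}X_K=\rho(K)$ for every complete set $K$ and $R_s$-almost all $X$. The probability $e^{-\operatorname{tr}X}R_s(dX)$ is the law of the projection onto $I_G$ of the Gram matrix of the vectors*

$$\xi_v=Z_v+\sqrt{\gamma_v}\,e_v,\qquad v=1,\dots,r.$$

*Here $e_1,\dots,e_r$ are orthonormal. Given the preceding vectors, $Z_v$ is centered Gaussian with covariance $\frac12I$ on the span of the $\xi_u$, $u\in pa(v)$. The variable $\gamma_v$ is an independent gamma variable with shape $s_v-\rho(pa(v))/2$, equal to 0 if the shape is 0.*

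4.2. *Type II for trees.* Let $G$ be a tree with at least one edge. Its cliques are the edges and its separators are the inner vertices. Write $\lambda_i=\lambda_{\{i\}}$ for an inner vertex and $\lambda_i=0$ for a leaf. For $U\subset V$, let $\partial U$ be the set of edges with exactly one end in $U$.

THEOREM 4.2. *For a tree, $\lambda\in\Lambda_{\rm II}$ if and only if $\lambda_e\ge0$ for every edge $e$ and, for the vertex set $U$ of every subtree,*

$$\sum_{i\in U}\lambda_i+\sum_{e\subset U,\ \lambda_e>0}\big(\lambda_e-\tfrac12\big)+\sum_{e\in\partial U}\big(\lambda_e-\tfrac12\big)_+\ \ge\ 0.\tag{4.2}$$

*In that case $W(\lambda,\pi(I))$ is the law of a sum of independent terms: gamma variables on the diagonal and, for each edge with $\lambda_e>0$, a random $2\times2$ block of the form (A.5).*

EXAMPLE. Take $G=A_4$, with cliques $\{1,2\},\{2,3\},\{3,4\}$ and parameters $\alpha_1,\alpha_2,\alpha_3,\beta_2,\beta_3$ as in [20]. Suppose that all $\alpha_j\le-\frac12$. Then $x\mapsto H_G(\alpha,\beta;x)$ is a Laplace transform if and only if

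$$\beta_2-\alpha_1-\alpha_2\ge1,\qquad\beta_3-\alpha_2-\alpha_3\ge1,\qquad\beta_2+\beta_3-\alpha_1-\alpha_2-\alpha_3\ge\tfrac32.$$

This region has dimension five, while $\mathcal B$ has dimension four.

4.3. *The case $G=A_5$.* Theorem 4.2 has no counterpart for Type I with rational linear inequalities.

PROPOSITION 4.1. *Let $G$ be the path $1-2-3-4-5$, let $\sigma=\varphi(y)$ and let $\beta<1$. The function*

$$y\mapsto\det\sigma_{\{1,2\}}\,(\det\sigma_{\{2,3\}})^{1/2}(\det\sigma_{\{3,4\}})^{1/2}\det\sigma_{\{4,5\}}\ \sigma_{33}^{-\beta}$$

*is a Laplace transform on $P_G$ if and only if $\beta\le1-\sqrt3/2$. In particular, $\Lambda_{\rm I}$ is not a finite union of rational polyhedra.*

**5. Open problems.** Three questions are suggested by these results.

*The boundary layer.* Is $\mathcal K$ within a bounded distance of $\Lambda$ for every decomposable graph, as it is for strongly chordal graphs?

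*Exact answers.* Is $\Lambda_{\rm II}$ a finite union of polyhedra for every strongly chordal graph? What is $\Lambda_{\rm I}$ for a tree?

*Decidability.* Theorem 3.3 is a lower bound. We do not know whether membership of a rational vector in $\Lambda$ is decidable.

## APPENDIX

### A.1. Proofs of Section 2.

PROOF OF PROPOSITION 2.1. Put $f=f_\gamma(\det M)^{-t}$. Let $\gamma'$ be its vector of exponents, so that $\sum|\gamma'_J|\le L$. For $x\in\Omega$ and $h\in E$, let $\mu_{J,l}$ be the eigenvalues of $M(x)_J^{-1}M(h)_J$. Let $\|h\|_x^2$ be the sum of the squares of the eigenvalues of $M(x)^{-1}M(h)$. This defines a Euclidean norm, and $\sum_l\mu_{J,l}^2\le\|h\|_x^2$ for every $J$. By (2.5),

$$|f(x+ih)|\le f(x)(1+\|h\|_x^2)^{-t/2}.\tag{A.1}$$

Since $t\ge11d$, the function

$$g(\xi)=(2\pi)^{-d}\int_Ef(x+ih)\,e^{\langle x+ih,\xi\rangle}\,dh$$

is well defined, real and continuous. By Cauchy's theorem it does not depend on $x$. We have $|g(\xi)|\le c_xe^{\langle x,\xi\rangle}$ for every $x\in\Omega$. Applying this at points near $x$ shows that $g(\xi)e^{-\langle x,\xi\rangle}$ is integrable. By Fourier inversion, $f(x)=\int e^{-\langle x,\xi\rangle}g(\xi)\,d\xi$.

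The constant $c_x$ given by (A.1) is homogeneous in $x$. Replacing $x$ by its large multiples, we see that $g(\xi)=0$ if $\langle x,\xi\rangle<0$ for some $x\in\Omega$. It remains to prove that $g(\xi)>0$ for $\xi$ in the open dual cone.

We first find a saddle point. The second order term of (2.5) at $h=0$ shows that $\log f_\gamma$ is convex, so it is bounded below on bounded sets. Hence $\log f$ tends to $+\infty$ at the boundary of the bounded slice $\{x\in\Omega:\langle x,\xi\rangle=1\}$, and it attains its minimum there at some $x_1$. The function $f$ is homogeneous of degree $-D$, where $D>0$ because $D$ is the Hessian of $\log f$ at $x$ in the direction $x$. Thus $x=Dx_1$ minimizes $\log f+\langle\cdot,\xi\rangle$ on $\Omega$.

At this point $\langle h,\xi\rangle=\sum_{J,l}\gamma'_J\mu_{J,l}$. So $g(\xi)$ is a positive multiple of $\int e^{-u(h)}\cos\vartheta(h)\,dh$, where

$$u=\tfrac12\sum_{J,l}\gamma'_J\log(1+\mu_{J,l}^2),\qquad\vartheta=\sum_{J,l}\gamma'_J(\mu_{J,l}-\arctan\mu_{J,l}).$$

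We have

$$\tfrac t2\log(1+\|h\|_x^2)\le u\le\tfrac L2\|h\|_x^2,\qquad|\vartheta|\le\tfrac L3\|h\|_x^3.$$

Let $\omega$ be the volume of the unit ball of $\|\cdot\|_x$. On the ball of radius $L^{-1/3}$ we have $|\vartheta|\le1/3$, so the integrand is positive. On the smaller ball of radius $L^{-1/2}$ it is at least $e^{-1/2}\cos(1/3)>1/2$. The first ball therefore contributes at least $\frac12\omega L^{-d/2}$.

The absolute value of the remaining integral is at most

$$(1+L^{-2/3})^{-(t-d-1)/2}\int_E(1+\|h\|_x^2)^{-(d+1)/2}dh\le(d+1)\,\omega\exp\Big(-\frac{t-d-1}{4L^{2/3}}\Big).$$

By (2.6),
$$\frac{t-d-1}{4L^{2/3}}\ge\frac d4(9+11\log L)>\log(2d+2)+\frac d2\log L.$$
Hence $g(\xi)>0$. □

### A.2. Proofs of Section 3.2.

PROOF OF THEOREM 3.2. Let $(e_A)$ be the canonical basis of $\mathbb R^{\mathcal D}$ and put $e_\emptyset=0$. Consider the vectors $e_B-e_A$ with $A\subsetneq B$, $B\in\mathcal D$ and $A\in\mathcal D\cup\{\emptyset\}$. The dual of the cone they generate consists of the nonnegative increasing functions on $\mathcal D$. These are the nonnegative combinations of indicators of upper sets. Hence the vectors $e_B-e_A$ generate $\mathcal O$.

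Apply (2.1) with $c=r/2$, to $z=x_B$ for Type II and to $z=y_{V\setminus A}$ for Type I. Using (3.1), we obtain for all $t\ge0$

$$t(e_B-e_A)+\tfrac r2e_B\in\Lambda_{\rm II},\qquad t(e_B-e_A)+\tfrac r2(\delta_{\rm I}-e_A)\in\Lambda_{\rm I}.$$

Summing over all pairs $(A,B)$ gives $\lambda^*+\mathcal O\subset\Lambda$, where $\lambda^*$ is the sum of the constant terms. Since $\mathcal K$ is a closed cone containing $\Lambda$, it follows that $\mathcal O\subset\mathcal K$.

Now let $G$ be strongly chordal, let $\lambda\in\mathcal K$ and let $\Gamma$ be a nonempty upper set. We must show that $\sum_\Gamma\lambda_A\ge0$. For each minimal element $B$ of $\Gamma$ put $c_B=\mathbf 1_B/|B|$, and let $\mathcal N$ be the span of these vectors. By Lemma 2.4,

$$\mathcal N\cap\mathbb R^A=\{0\}\quad\text{for }A\in(\mathcal D\cup\{\emptyset\})\setminus\Gamma.\tag{A.2}$$

For Type II, the conclusion follows from Lemma 2.3 with $w=\mathbf 1_V$.

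For Type I we may assume that $\Gamma$ is connected under comparability, since its components are upper sets. Call two minimal elements linked if some member of $\Gamma$ contains both. Any two minimal elements are then joined by a chain of links. The matrix

$$Q=\sum_{B,B'\text{ linked}}(c_B-c_{B'})(c_B-c_{B'})^t$$

lies in $Z_G$, and its range $\mathcal N_0$ is spanned by all the differences $c_B-c_{B'}$. Let $\Pi$ be the orthogonal projector onto $\mathcal N_0^\perp$. Fix one of the vectors $c_B$, call it $c$, and put

$$y=I+Q/\varepsilon\in P_G,\qquad h=cc^t/\varepsilon\in Z_G,\qquad v_A=\min_{u\in\mathbb R^A}(c-u)^ty^{-1}(c-u).$$

We have $\Pi\le y^{-1}\le I$ and $y^{-1}=\Pi+O(\varepsilon)$ as $\varepsilon\to0$.

If $A\in\Gamma$, taking $u=c_{B'}$ with $B'\subset A$ gives $v_A=O(\varepsilon)$. If $A\notin\Gamma$, including $A=\emptyset$, then $\Pi(c-u)\ne0$ for all $u\in\mathbb R^A$. Indeed, otherwise $u\in\mathcal N$, so $u=0$ by (A.2), and $c\in\mathcal N_0$. This is impossible, because the coordinates of $c$ sum to 1 and those of any element of $\mathcal N_0$ sum to 0. So in this case $v_A$ stays between two positive constants.

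The formula for the inverse of a rank one perturbation gives

$$\frac{\det((y+ih)^{-1})_A}{\det(y^{-1})_A}=\frac{1+iv_A/\varepsilon}{1+iv_\emptyset/\varepsilon}.$$

Therefore
$$\log|F_{\rm I}(\lambda;y+ih)/F_{\rm I}(\lambda;y)|=(\log\varepsilon)\sum_{A\in\Gamma}\lambda_A+O(1).$$
The left side is nonpositive, so $\sum_\Gamma\lambda_A\ge0$. □

### A.3. Proofs of Section 3.3.

A *rectangle system* consists of finite sets of rows and columns, and of rectangles $R_i\times C_i$, $i=1,\dots,n$, which cover all the cells. An *$\varepsilon$-solution* assigns to each rectangle a real matrix of rank at most one supported in it, in such a way that the sum of these matrices is within $\varepsilon$ of 1 in every cell.

Exact decompositions of this kind characterize monotone span programs [12]. Least squares factorization with prescribed supports is NP-hard [19]. We need a version with a fixed gap.

LEMMA A.1. *From a sign matrix one can construct in polynomial time a rectangle system which has a $0$-solution if the sign rank is at most three, and has no $10^{-3}$-solution otherwise.*

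PROOF. We declare certain cells *checked*. At the end, every other cell receives a $1\times1$ rectangle of its own, which makes its constraint void. A checked cell which lies in only one rectangle is *private*. We use two devices.

A *wire* between cells $(p,q)$ and $(p',q')$, with $p\ne p'$ and $q\ne q'$, is a rectangle $\{p,p',p_0\}\times\{q,q',q_0\}$. Here $p_0$ and $q_0$ are new, and the cells $(p,q_0)$, $(p',q_0)$, $(p_0,q)$, $(p_0,q')$ are private. Since its matrix has rank one, in a $10^{-3}$-solution the entries at the two ends are nonzero and have ratio in $[0.995,1.005]$. In a 0-solution they can be given any common nonzero value.

A *cap* at a cell $(p,q)$ uses new rows $p',p''$ and new columns $q',q''$. It consists of the rectangle $\{p,p'\}\times\{q,q'\}$, a wire from $(p,q')$ to $(p'',q'')$, and a wire from $(p',q)$ to $(p'',q'')$. The cells $(p,q')$, $(p',q)$, $(p'',q'')$ and $(p',q')$ are checked, and the last one is private.

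Let $z,b_1,b_2,b_0$ be the entries of the first rectangle at $(p,q),(p,q'),(p',q),(p',q')$. Let $u,u'$ and $v,v'$ be the entries at the ends of the two wires. Then $z=b_1b_2/b_0$, and the constraints apply to

$$b_0,\qquad b_1+u,\qquad b_2+v,\qquad u'+v'.$$

In a 0-solution, $z=u(1-u)$ can take any negative value. In a $10^{-3}$-solution we claim that $z\le0.3$. We may assume $b_1b_2>0$.

- If $b_1,b_2<0$, then $u,v>0.999$ and $u'+v'>1.98$, which is impossible.
- If $b_1,b_2>0$, then $u,v<1.001$, so $u',v'<1.007$, and hence $u',v'>-0.008$. It follows that $u+v\ge0.98$ and $b_1+b_2\le1.03$, so that $z\le0.3$.

Start now from the rows and columns of the sign matrix. Check all its cells, and cover it by three full rectangles. Their sum is an arbitrary matrix $(\langle c_p,f_q\rangle)$ of rank at most three. At each cell with sign $+$, put a cap. From each cell with sign $-$, run two wires to two checked cells lying in new rows and columns, and put a cap at each of these two cells. Every device uses its own new rows and columns, so it affects the earlier checked cells only as described.

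In a $10^{-3}$-solution, $\langle c_p,f_q\rangle\ge0.69$ at a cell with sign $+$. At a cell with sign $-$, each wire contributes at least $0.69$, so $\langle c_p,f_q\rangle<0$. Thus the sign rank is at most three. Conversely, if the sign rank is at most three, rescale the vectors so that $\epsilon_{pq}\langle c_p,f_q\rangle>1$ for all $p,q$. Suitable negative values of the caps then give a 0-solution. □

Given a rectangle system, put
$$K=\{0,1,\dots,n\},\qquad S_p=\{i\ge1:p\in R_i\},\qquad T_q=\{i\ge1:q\notin C_i\}.$$
An $\varepsilon$-solution is the same thing as a family of vectors $c_p\in\mathbb R^{S_p}$ and $f_q\in\mathbb R^K$, with $f_q$ vanishing on $T_q$, such that $|\langle c_p,f_q\rangle-1|\le\varepsilon$ for all $p,q$. Let $W$ be one plus the number of rows, and let $\eta=10^{-14}$. For a positive definite $z$ and a symmetric $h$, both indexed by $K$, write $a_J=a(z_J,h_J)$.

LEMMA A.2. *If the system has no $10^{-3}$-solution, then for all $z$ and $h$,*

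$$(W-\eta)\,a_K+\sum_qa_{T_q}-a_{\{0\}}-\sum_pa_{S_p}\ge0.\tag{A.3}$$

PROOF. Suppose that (A.3) fails. Then

$$(a_K-a_{\{0\}})+\sum_p(a_K-a_{S_p})+\sum_qa_{T_q}<\eta\,a_K,$$

and every term on the left is nonnegative by (2.4). Put $\psi(t)=\log(1+t^2)$. Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $z^{-1}h$ for the inner product $z$, and let $n_J$ be the operator norm of its compression to $\mathbb R^J$.

Since $a_{\{0\}}\le\psi(\mu_1)$, we have $\sum_{l\ge2}\psi(\mu_l)<\eta a_K$. Since $a_{S_p}\le\psi(n_{S_p})+\sum_{l\ge2}\psi(\mu_l)$, we have $\psi(n_{S_p})>(1-2\eta)a_K$. Let $\tau$ be the largest of $\mu_2$ and the numbers $n_{T_q}$. Then $\psi(\tau)<\eta a_K$. With $\kappa=3\cdot10^6$, concavity of the logarithm gives
$$\psi(\kappa\tau)\le\kappa^2\psi(\tau)<(1-2\eta)a_K.$$
Hence $n_{S_p}>\kappa\tau$ for all $p$.

Separating the leading eigenvalue, write $h=\pm ww^t+h'$, where $|u^th'u|\le\tau\,u^tzu$ for all $u$. Put
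$$\theta_J=w_J^tz_J^{-1}w_J=\max\{\langle w,u\rangle^2:u\in\mathbb R^J,\ u^tzu\le1\}.$$
Then $|\theta_J-n_J|\le\tau$, so $\theta_{S_p}>(\kappa-1)\tau$ and $\theta_{T_q}\le2\tau$.

Let $g_J\in\mathbb R^J$ be the vector $z_J^{-1}w_J$ completed by zeros, so that $g_J^tzg_J=\langle w,g_J\rangle=\theta_J$. Define

$$c_p=g_{S_p}/\theta_{S_p},\qquad f_q=w-zg_{T_q}.$$

Then $f_q$ vanishes on $T_q$. By the Cauchy–Schwarz inequality,

$$|\langle c_p,f_q\rangle-1|=|c_p^tzg_{T_q}|\le(\theta_{T_q}/\theta_{S_p})^{1/2}\le(2/(\kappa-1))^{1/2}<10^{-3}.$$

This is a $10^{-3}$-solution, a contradiction. □

PROOF OF THEOREM 3.3. Take the system of Lemma A.1. On the positive definite matrices indexed by $K$, define

$$f_0(z)=\Big[(\det z)^{-(W-\eta)}\,z_{00}\prod_p\det z_{S_p}\prod_q(\det z_{T_q})^{-1}\Big]^{2/\eta},\qquad f=(f_0/\det z)^N.$$

Here $N=(33d)^6\ell^5$, where $d=(n+1)(n+2)/2$ and $\ell$ is one plus the sum of the absolute values of the exponents of $f_0$. The exponents of $f$ are integers of polynomial size.

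Suppose that the sign rank exceeds three. By Lemma A.2, $f_0^N$ satisfies the ridge condition. Apply Proposition 2.1 with $t=N$ and $L=N\ell$. Condition (2.6) holds because $\log(eL)\le3L^{1/6}$. So $f$ is a Laplace transform.

Suppose that the sign rank is at most three, and take a 0-solution. Let $\mathcal N$ be spanned by the basis vector $e_0$ and the vectors $c_p$. Let $w$ be one of the vectors $f_q$, with its coordinate 0 set equal to 1. Then $\langle w,e_0\rangle=\langle w,c_p\rangle=1$. So $w$ is not orthogonal to $\mathcal N\cap\mathbb R^J$ when $J$ is $K$, $\{0\}$ or some $S_p$.

On the other hand, an element of $\mathcal N\cap\mathbb R^{T_q}$ has the form $u=\sum t_pc_p$, and
$$\langle w,u\rangle=\sum t_p=\langle f_q,u\rangle=0.$$
The sum in Lemma 2.3 therefore equals $-N$, and $f$ violates the ridge condition.

It remains to realize $f$ on a graph. Collecting equal factors, write $f(z)=(\det z)^{-\gamma_K}\prod_J(\det z_J)^{-\gamma_J}$, where $J$ runs over distinct nonempty proper subsets of $K$.

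For Type II, make $K$ a clique, and add for each $J$ a vertex $v_J$ whose neighbors are the elements of $J$. The graph is decomposable. Its cliques are $K$ and the sets $J\cup\{v_J\}$, and its separators are the sets $J$, each of multiplicity one. Give these three kinds of sets the exponents $\gamma_K$, $0$ and $\gamma_J$. Then $F_{\rm II}(\lambda;x)=f(x_K)$.

For Type I, join $v_J$ to $K\setminus J$ instead. Let $z$ be the Schur complement in $y$ of the diagonal block of the added vertices, so that $\sigma=\varphi(y)$ satisfies $\sigma_K=z^{-1}$. We have
$$\det z=\frac1{\det\sigma_K},\qquad\det z_J=\frac{\det\sigma_{K\setminus J}}{\det\sigma_K},\qquad\frac1{y_{v_Jv_J}}=\frac{\det\sigma_{(K\setminus J)\cup\{v_J\}}}{\det\sigma_{K\setminus J}}.$$
Hence $f(z)\prod_Jy_{v_Jv_J}^{-n}$ equals $F_{\rm I}(\lambda;y)$ for an integer vector $\lambda$.

In both cases $F(\lambda;\cdot)$ is a Laplace transform when $f$ is one. For Type I this follows from Lemma 2.2, applied once for each added vertex. In both cases $f$ is also the restriction of $F(\lambda;\cdot)$ to the matrices whose added rows and columns are those of the identity. So $\lambda\notin\mathcal K$ when $f$ violates the ridge condition. □

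### A.4. Proofs of Section 4.

PROOF OF THEOREM 4.1. We use induction on $r$, allowing disconnected graphs. For $r=1$ the statement is the gamma integral. Let $N=pa(r)$. In the notation of Lemma 2.2,
$$\Delta_s(y)=t^{-s_r}\Delta_{s'}(y'-bb^t/t),\qquad s'=(s_1,\dots,s_{r-1}).$$
By that lemma, we may assume that $\Delta_{s'}$ is a Laplace transform. Its measure is then given by the theorem, and $\operatorname{rank}X_N=\rho(N)$ almost everywhere.

If $2s_r\ge\rho(N)$, then (2.2) and (2.3) show that $\Delta_s$ is a Laplace transform, and they give the stated construction of $\xi_r$. Let $K$ be complete and contain $r$, so that $K\setminus\{r\}\subset N$. If $\varepsilon_r=1$, adding $\xi_r$ raises the rank of the vectors indexed by $K\setminus\{r\}$ by one. If $\varepsilon_r=0$, then $\xi_r$ has a density on the span of the vectors indexed by $N$. It raises the rank almost surely, unless that rank is already $\rho(N)$. This proves (4.1) for the ranks.

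Conversely, suppose that $R_s$ exists. Let $X$ have law $e^{-\operatorname{tr}X}R_s(dX)$, and let $X'$ be its part indexed by $V\setminus\{r\}$. Differentiate (2.2) once in $t$, or twice in $b$, at $(b,t)=(0,1)$. Uniqueness of the Laplace transform in $y'$ gives

$$E(X_{rr}\mid X')=s_r,\qquad E(X_{Nr}X_{Nr}^t\mid X')=\tfrac12X_N.$$

By Lemma 2.1, $X_{N\cup\{r\}}$ is positive semidefinite. Hence $X_{rr}\ge X_{Nr}^tX_N^+X_{Nr}$, where $X_N^+$ is the Moore–Penrose inverse. Taking conditional expectations yields $s_r\ge\frac12\operatorname{tr}(X_N^+X_N)=\frac12\rho(N)$. □

PROOF OF THEOREM 4.2. For $e=\{i,j\}$ write $x_e=x_{ij}$, and put $u_i=\lambda_i+\sum_{e\ni i}\lambda_e$. Then

$$F_{\rm II}(\lambda;x)=\prod_ix_{ii}^{-u_i}\prod_{e=\{i,j\}}\Big(1-\frac{x_e^2}{x_{ii}x_{jj}}\Big)^{-\lambda_e}.\tag{A.4}$$

For $\lambda_e\ge0$ put $m_e=\min(\lambda_e,\frac12)$. Put $g_e=|\lambda_e-\frac12|$ if $\lambda_e>0$, and $g_e=0$ if $\lambda_e=0$.

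*Sufficiency.* Let $\kappa_i=u_i-\sum_{e\ni i}m_e$. Inequality (4.2) says that $\sum_{i\in U}\kappa_i\ge\sum_{e\subset U}g_e$. By adding over components, it holds for all $U\subset V$. By the max-flow min-cut theorem, we can write $g_e=g_{e,i}+g_{e,j}$ with nonnegative terms, in such a way that $\sum_{e\ni i}g_{e,i}\le\kappa_i$ for all $i$.

Thus (A.4) is a product of nonpositive powers of the $x_{ii}$ and, for each edge with $\lambda_e>0$, of a factor

$$x_{ii}^{-A}x_{jj}^{-B}\big(1-x_e^2/(x_{ii}x_{jj})\big)^{-\lambda_e},\qquad A=m_e+g_{e,i},\quad B=m_e+g_{e,j}.$$

Let $T$ be a compound Poisson variable with the finite Lévy measure

$$\frac{e^{-m_et}(1-e^{-g_{e,i}t})(1-e^{-g_{e,j}t})}{t(1-e^{-t})}\,dt,\qquad t>0.$$

The numbers $m_e$ and $m_e+g_e$ are $\frac12$ and $\lambda_e$, in some order. Frullani's integral therefore gives, for integers $l\ge0$,
$$Ee^{-lT}=\frac{(\frac12)_l(\lambda_e)_l}{(A)_l(B)_l},$$
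where $(a)_l$ is the rising factorial. This representation of gamma ratios is classical [7].

Let $\gamma_A,\gamma_B$ be gamma variables with shapes $A,B$, and let $\epsilon$ be a symmetric random sign, all independent of each other and of $T$. Define the block

$$Y_{ii}=\gamma_A,\qquad Y_{jj}=\gamma_B,\qquad Y_{ij}=\epsilon\,(\gamma_A\gamma_Be^{-T})^{1/2}.\tag{A.5}$$

Expanding in powers of $x_e$ and using $(2l)!=4^l\,l!\,(\frac12)_l$, we obtain

$$Ee^{-\langle x-I,Y\rangle}=x_{ii}^{-A}x_{jj}^{-B}\sum_{l\ge0}\frac{(\lambda_e)_l}{l!}\Big(\frac{x_e^2}{x_{ii}x_{jj}}\Big)^l.$$

This is the required factor.

*Necessity.* Log-convexity in $x_e$ gives $\lambda_e\ge0$. Fix a subtree $U$. An edge inside $U$ with $\lambda_e=0$ splits (4.2) into the sum of the inequalities for two smaller subtrees. So we may assume that $\lambda_e>0$ for all $e\subset U$.

Set $x_{jj}=1$ for $j\notin U$, and $x_e=0$ for the edges which do not meet $U$. Write $x_e=b_e$ for $e\in\partial U$. Choose a root in $U$, and introduce a variable $w$ and variables $b_e,z_e$ for $e\subset U$. Put $x_{ii}=w$ at the root. For an edge $e\subset U$ from a parent $i$ to a child $j$, put

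$$x_e=x_{ii}+\varepsilon b_e,\qquad x_{jj}=x_{ii}+2\varepsilon b_e+\varepsilon^2z_e.$$

This substitution is affine, and $x_{ii}x_{jj}-x_e^2=\varepsilon^2(x_{ii}z_e-b_e^2)$. Multiply (A.4) by $\prod_{e\subset U}\varepsilon^{2\lambda_e}$ and let $\varepsilon\to0$. By Lemma 2.1,

$$w^{-D}\prod_{e\subset U}(z_e-b_e^2/w)^{-\lambda_e}\prod_{e\in\partial U}(1-b_e^2/w)^{-\lambda_e},\qquad D=\sum_{i\in U}u_i-\sum_{e\subset U}\lambda_e,$$

is a Laplace transform on the convex set where $w$ and all the expressions in parentheses are positive. Differentiate twice in each $z_e$ and set $z_e=1$. We obtain the Laplace transform
$$w^{-D}\prod_e(1-b_e^2/w)^{-a_e},$$
where $a_e=\lambda_e+2$ for $e\subset U$ and $a_e=\lambda_e$ for $e\in\partial U$. Inequality (4.2) is exactly $D\ge\sum_e\min(a_e,\frac12)$, which we now prove.

Discard the edges with $a_e=0$, and let $m$ be the representing measure. For $w>0$ and real $\zeta_e$,

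$$w^{-D}\prod_e(1+\zeta_e^2/w)^{-a_e}=\int e^{-wY-i\sum\zeta_eZ_e}\,m(dY,dZ).$$

Integrate against $\prod e^{-s_e\zeta_e^2}d\zeta_e$, with $s_e>0$. A Gaussian has a positive Fourier transform, so the result is a Laplace transform in $w$.

Next choose $0<\chi_e<\min(1,2a_e)$ and integrate against $\prod s_e^{-(1+\chi_e)/2}ds_e$. By Tonelli's theorem, the left side becomes a positive multiple of

$$w^{-D}\prod_e\int_{\mathbb R}|\zeta|^{\chi_e-1}(1+\zeta^2/w)^{-a_e}d\zeta=c\,w^{-D+\sum\chi_e/2},\qquad0<c<\infty.$$

This function is a Laplace transform in $w$, hence log-convex, so $D\ge\sum\chi_e/2$. Letting each $\chi_e$ tend to its upper bound completes the proof. □

PROOF OF PROPOSITION 4.1. Let $z$ be the Schur complement obtained from $y$ by eliminating vertices 1 and 5. Put
$$B=1-\beta>0,\qquad L=z_{23}^2/z_{22},\qquad R=z_{34}^2/z_{44},\qquad m=z_{33}-L-R.$$
Then
$$\sigma_{33}=\frac1m,\qquad\sigma_{22}=\frac{1+L/m}{z_{22}},\qquad\det\sigma_{\{2,3\}}=\frac{\sigma_{33}}{z_{22}},\qquad\det\sigma_{\{1,2\}}=\frac{\sigma_{22}}{y_{11}},$$
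and the symmetric formulas hold on the other side. So the function equals $f(z)/(y_{11}y_{55})$, where

$$f(z)=(z_{22}z_{44})^{-3/2}m^{-B}(1+L/m)(1+R/m).$$

By Lemma 2.2, it is a Laplace transform if and only if $f$ is one. We have

$$f(z)=\int_0^\infty\frac{X^{B-1}e^{-Xz_{33}}}{\Gamma(B)}\Big[1+\frac{XL+XR}{B}+\frac{X^2LR}{B(B+1)}\Big]\frac{e^{XL}}{z_{22}^{3/2}}\,\frac{e^{XR}}{z_{44}^{3/2}}\,dX.$$

As a function of $(z_{22},z_{23})$, the factor $z_{22}^{-3/2}e^{XL}$ is the Laplace transform of the measure $\nu_X$ with constant density $(\pi X)^{-1/2}$ on the region $X_{22}>X_{23}^2/X$. Apply $X\partial_X$. We find that $XL\,z_{22}^{-3/2}e^{XL}$ is the transform of $-\frac12\nu_X+\omega_X$, where $\omega_X$ is a positive measure on the parabola bounding this region. The same holds for the factor containing $R$.

Thus $f$ is the transform of the mixture over $X$ of the signed measures

$$\frac{4B^2-3}{4B(B+1)}\,\nu_X\otimes\nu_X+\frac{2B+1}{2B(B+1)}(\nu_X\otimes\omega_X+\omega_X\otimes\nu_X)+\frac1{B(B+1)}\,\omega_X\otimes\omega_X.$$

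After mixing, the first term is absolutely continuous, and the others are singular and positive. By uniqueness, $f$ is the transform of a positive measure if and only if $4B^2\ge3$. □
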